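\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Ls}{\mathcal{L}^1_s}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{A short proof of the existence threshold for semilinear fractional equations with Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize{\bf Abstract.} We give an elementary proof of Fall's theorem on the exponents $p$ for which $\Ds u-\g|x|^{-2s}u=u^p$ has a positive distributional solution in a ball. Nonexistence follows from one explicit family of test functions, which also covers the critical exponent and the best Hardy constant. Existence follows from a monotone iteration with the Riesz potential.}
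\bigskip

\section*{Introduction}

Fix $s\in(0,1)$, $N>2s$, $p>1$ and an open ball $B\subset\R^N$ with center at the origin. We are concerned with the equation
\begin{equation}\label{eq:main}
\Ds u-\g|x|^{-2s}u=u^p\quad\text{in }B,
\end{equation}
where the unknown is nonnegative on $\R^N$ and belongs to
$$
\Ls=L^1\big(\R^N;\,(1+|x|^{N+2s})^{-1}dx\big).
$$
The operator $\Ds$ is the Fourier multiplier with symbol $|\zeta|^{2s}$. On test functions it is given by
\begin{equation}\label{eq:pv}
\Ds\vp(x)=C_{s,N}\,P.V.\int_{\R^N}\frac{\vp(x)-\vp(y)}{|x-y|^{N+2s}}\,dy,\qquad C_{s,N}>0,
\end{equation}
and it acts on $u\in\Ls$ by duality: $\langle\Ds u,\vp\rangle=\int_{\R^N}u\,\Ds\vp\,dx$.

Put $m=\frac{N-2s}{2}$. The coefficient of the potential is parametrized by
$$
\g_\alpha=2^{2s}\,
\frac{\Gamma\left(\frac{N+2s+2\alpha}{4}\right)\Gamma\left(\frac{N+2s-2\alpha}{4}\right)}
{\Gamma\left(\frac{N-2s-2\alpha}{4}\right)\Gamma\left(\frac{N-2s+2\alpha}{4}\right)}
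\quad\text{for }|\alpha|<m,\qquad \g_m=0 .
$$
This function is smooth, positive and even on $(-m,m)$. Its value $\g_0$ is the best constant in the fractional Hardy inequality of Herbst \cite{Herb}.

For $s=1$, Brezis, Dupaigne and Tesei \cite{BDT} found the exponent which separates existence from nonexistence in \eqref{eq:main}. Fall \cite[Theorems 0.1 and 0.2]{Fall} did the same for $s\in(0,1)$. The aim of this note is to give short proofs of both halves of his result. The first half is existence; for $\alpha=m$ the upper bound on $p$ is read as $+\infty$.

\begin{Theorem}[Fall]\label{th:ex}
If $0\le\alpha\le m$ and $1<p<\frac{N+2s-2\alpha}{N-2s-2\alpha}$, then the equation
$$
\Ds u-\g_\alpha|x|^{-2s}u=u^p\quad\text{in }\calD'(B)
$$
has a solution $u\in\Ls\cap L^p(B)$ which is positive in $\R^N$.
\end{Theorem}

The second half excludes even supersolutions for the remaining exponents.

\begin{Theorem}[Fall]\label{th:ne}
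Suppose that $0\le\alpha<m$ and $p\ge\frac{N+2s-2\alpha}{N-2s-2\alpha}$. Then every nonnegative $u\in\Ls\cap L^p_{loc}(B\setminus\{0\})$ with
\begin{equation}\label{eq:super}
\Ds u-\g_\alpha|x|^{-2s}u\ge u^p\quad\text{in }\calD'(B\setminus\{0\})
\end{equation}
vanishes almost everywhere in $\R^N$.
\end{Theorem}

In \cite{Fall}, nonexistence rests on the Caffarelli--Silvestre extension, regularity theory for degenerate equations and a chain of comparison principles. These give pointwise lower bounds for $u$, which lead to a contradiction by separate arguments for $\alpha>0$ and $\alpha=0$. Chen, Wang and Hajaiej \cite{CWH} later treated a larger class of inequalities without the extension. They start from the linear theory of Chen and Weth \cite{CW}, improve a lower bound for $u$ by iteration, and reach the critical exponent by perturbing $\g$. As for existence, \cite{Fall} distinguishes three cases. Two of them are variational, and the case $\alpha=0$ requires a Hardy inequality with remainder term. That auxiliary inequality is neither used nor reproved here.

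Our proof of Theorem \ref{th:ne} needs no lower bound for $u$, no boundary value problem and no Hardy inequality. Write $L=\Ds-\g_\alpha|x|^{-2s}$ and $t=\log(r/|x|)$. The functions
$$
h=|x|^{-m}\cosh(\alpha t),\qquad g=|x|^{-m}\,\frac{\sinh(\alpha t)}{\alpha}
$$
are annihilated by $L$ away from the origin, and $L(tg)$ is a constant multiple of $|x|^{-2s}h$. Hence $(1-\e t)g$ solves the linear equation up to an error of order $\e$, and it is positive exactly on an annulus. A convex truncation turns it into a test function. Inserting this function in \eqref{eq:super} and applying Young's inequality once, we get
$$
\int_{|x|>r}\frac{u}{|x|^{N+2s}}\,dx\le C\e^{\frac1{p-1}},
$$
and we let $\e\to0$. The same computation serves for all admissible $p$ and $\alpha$. For Theorem \ref{th:ex} we iterate the Riesz potential below an explicit barrier, so that monotone convergence takes the place of compactness.

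The general tools are known. Testing combined with Young's inequality is the method of Baras--Pierre \cite{BP} and Mitidieri--Pohozaev \cite{MP}. Pohozaev and Tesei \cite{PT} used test functions and a bootstrap for second order operators with singular coefficients. For local Hardy operators, solutions of the linear equation with a logarithmic cut-off have served as test functions in critical cases; see for instance \cite{JRST}. Lemma \ref{lem:convex} is the C\'ordoba--C\'ordoba inequality \cite{CC} relative to a positive solution. A related Kato-type inequality with Hardy potential appears in \cite{ASP}, and convex powers of cut-offs are a common device for fractional operators; see for instance \cite{GLX}. Monotone iteration below power-like supersolutions is also standard, and \cite{BMP} uses it for fractional Hardy problems. What I have not found in the literature is the test function \eqref{eq:test} and the resulting one-step proof of Theorem \ref{th:ne}.

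The sections are as follows.
\begin{itemize}
\item Section \ref{s:pre}: Notations and preliminaries.
\item Section \ref{s:convex}: A convexity inequality.
\item Section \ref{s:ne}: Nonexistence of positive supersolutions.
\item Section \ref{s:ex}: Existence of positive solutions.
\end{itemize}

\section{Notations and preliminaries}\label{s:pre}

We take only the following classical facts from the literature; see \cite[Chapter I, \S1]{Landk} and \cite[Section 2]{Sil}.

\begin{itemize}
\item[(a)] For $\vp\in C^\infty_c(\R^N)$ one has $|\Ds\vp(x)|\le C_\vp(1+|x|)^{-N-2s}$. If $v$ belongs to
$$
X:=\Ls\cap C^\infty(\R^N\setminus\{0\}),
$$
then in $\R^N\setminus\{0\}$ the distribution $\Ds v$ is the continuous function given by the integral \eqref{eq:pv}.

\item[(b)] The Riesz kernels
$$
k_a(x)=\sigma_a|x|^{a-N},\qquad
\sigma_a=\frac{\Gamma\left(\frac{N-a}{2}\right)}{2^a\pi^{N/2}\,\Gamma\left(\frac a2\right)},\qquad 0<a<N,
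$$
satisfy $k_a*k_b=k_{a+b}$ when $a+b<N$. Moreover $k_{2s}*\Ds\vp=\vp$ for $\vp\in C^\infty_c(\R^N)$.
\end{itemize}

We write $I(f)=k_{2s}*f$. By (a), (b) and Fubini's theorem,
\begin{equation}\label{eq:inv}
\Ds I(f)=f\ \text{ in }\calD'(\R^N)\qquad\text{whenever }f\ge0\text{ and }I(f)\in\Ls .
\end{equation}
The next lemma is well known; we include its proof.

\begin{Lemma}\label{lem:powers}
For $|\beta|<m$, put $\vt_\beta=|x|^{-m+\beta}\in X$ and $f_\beta=\g_\beta|x|^{-2s}\vt_\beta$. Then
$$
I(f_\beta)=\vt_\beta\quad\text{and}\quad\Ds\vt_\beta=f_\beta\qquad\text{in }\R^N\setminus\{0\}.
$$
Furthermore, $\beta\mapsto\g_\beta$ is strictly decreasing on $[0,m)$.
\end{Lemma}

\begin{proof}
With $b=m+\beta$ we have $|x|^{-2s}\vt_\beta=|x|^{b-N}$ and $\g_\beta=\sigma_b/\sigma_{b+2s}$. So the first identity is $k_{2s}*k_b=k_{b+2s}$, and the second follows from \eqref{eq:inv}. Evaluating the first identity at a unit vector $e$, for $\beta$ and for $-\beta$, we find
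$$
\frac1{\g_\beta}=\int_{\R^N}k_{2s}(e-y)\,|y|^{-m-2s}\cosh(\beta\log|y|)\,dy .
$$
The right hand side is strictly increasing on $[0,m)$.
\end{proof}

\section{A convexity inequality}\label{s:convex}

In this section and the next, $0\le\alpha<m$ and $L=\Ds-\g_\alpha|x|^{-2s}$.

\begin{Lemma}\label{lem:convex}
Let $h,w\in X$, with $h>0$ and $Lh=0$ in $\R^N\setminus\{0\}$. Let $\Phi\in C^\infty(\R)$ be convex with bounded derivative. Then
$$
L\big(h\,\Phi(w/h)\big)\le\Phi'(w/h)\,Lw\quad\text{in }\R^N\setminus\{0\}.
$$
\end{Lemma}

\begin{proof}
Fix $x\ne0$ and let $z\mapsto a+bz$ be the tangent line to $\Phi$ at $w(x)/h(x)$. The function $v=h\,\Phi(w/h)-ah-bw$ belongs to $X$, is nonnegative and vanishes at $x$. By \eqref{eq:pv}, $Lv(x)\le0$. Since $Lh(x)=0$, this is the assertion.
\end{proof}

We shall use the lemma with
\begin{equation}\label{eq:Phi}
\Phi(z)=z\,e^{-1/z}\ \text{ for }z>0,\qquad\Phi(z)=0\ \text{ for }z\le0 .
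\end{equation}
This function is smooth. For $z>0$ we have $\Phi'(z)=(1+1/z)e^{-1/z}\in(0,1)$ and $\Phi''(z)=z^{-3}e^{-1/z}>0$. As $p>1$, the quotient $(\Phi')^p/\Phi=z^{-1}(1+1/z)^pe^{-(p-1)/z}$ is bounded on $(0,\infty)$. Therefore
\begin{equation}\label{eq:Phi-bound}
0\le\Phi'\le C\,\Phi^{1/p}\quad\text{on }\R .
\end{equation}

\section{Nonexistence of positive supersolutions}\label{s:ne}

Fix $r>0$ smaller than the radius of $B$ and set $t=t(x)=\log(r/|x|)$. For $|\beta|<m$ define
$$
h_\beta=|x|^{-m}\cosh(\beta t),\qquad g_\beta=|x|^{-m}\,\frac{\sinh(\beta t)}{\beta},
$$
with $g_0=|x|^{-m}t$. We abbreviate $h=h_\alpha$ and $g=g_\alpha$.

\begin{Lemma}\label{lem:hg}
The functions $h$, $g$ and $tg$ belong to $X$, and there is $\kappa\in\R$ such that
$$
Lh=Lg=0,\qquad L(tg)=\kappa\,|x|^{-2s}h\qquad\text{in }\R^N\setminus\{0\}.
$$
\end{Lemma}

\begin{proof}
For $|\beta|\le b<m$, the functions $h_\beta$, $|g_\beta|$ and $|tg_\beta|$ are bounded by $(1+t^2)h_b\in\Ls$. This gives the first claim. By (a) and dominated convergence, it also justifies the derivative and the limit taken below in $\calD'(\R^N\setminus\{0\})$.

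For $\beta\neq0$, both $h_\beta$ and $g_\beta$ are linear combinations of $\vt_\beta$ and $\vt_{-\beta}$. Since $\g_{-\beta}=\g_\beta$, Lemma \ref{lem:powers} gives
$$
\big(\Ds-\g_\beta|x|^{-2s}\big)h_\beta=0,\qquad\big(\Ds-\g_\beta|x|^{-2s}\big)g_\beta=0 .
$$
Differentiate the first equation in $\beta$. As $\partial_\beta h_\beta=\beta\,tg_\beta$, we obtain
$$
\big(\Ds-\g_\beta|x|^{-2s}\big)(tg_\beta)=\frac{\g'_\beta}{\beta}\,|x|^{-2s}h_\beta .
$$
If $\alpha>0$, take $\beta=\alpha$. If $\alpha=0$, let $\beta\to0$ in these three equations; here $\g'_\beta/\beta\to\g''_0$ because $\g_\beta$ is smooth and even.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:ne}]
Let $q=\frac p{p-1}$. The assumption on $p$ says that $\frac{2s}{p-1}\le m-\alpha$, that is,
\begin{equation}\label{eq:exponent}
2sq+m+\alpha\le N .
\end{equation}
For $0<\e\le1$ and $\Phi$ as in \eqref{eq:Phi}, put
\begin{equation}\label{eq:test}
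\vp_\e=h\,\Phi\left(\frac{(1-\e t)\,g}{h}\right).
\end{equation}
Since $g$ has the sign of $t$, this function is positive in the annulus
$$
A_\e=\{0<t<1/\e\}=\{re^{-1/\e}<|x|<r\}
$$
and zero elsewhere. Thus $\vp_\e\in C^\infty_c(B\setminus\{0\})$, and \eqref{eq:super} gives
\begin{equation}\label{eq:tested}
0\le\int_{\R^N}\big(u\,L\vp_\e-u^p\vp_\e\big)\,dx .
\end{equation}
Also $\vp_\e\ge\vp_1$, because $tg\ge0$ and $\Phi$ is nondecreasing. We now bound the integrand in \eqref{eq:tested}. The positive constants $C$ and $c$ do not depend on $\e$.

\smallskip
\emph{Inside $A_\e$.} By Lemma \ref{lem:hg}, $L\big((1-\e t)g\big)=-\e\kappa|x|^{-2s}h$. Lemma \ref{lem:convex} and \eqref{eq:Phi-bound} then yield
$$
L\vp_\e\le C\e\,|x|^{-2s}h\,(\vp_\e/h)^{1/p}=C\e\,|x|^{-2s}h^{1/q}\vp_\e^{1/p}.
$$
In $A_\e$ we have $h\le r^\alpha|x|^{-m-\alpha}$. So Young's inequality and \eqref{eq:exponent} give
$$
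u\,L\vp_\e-u^p\vp_\e\le C\e^q|x|^{-2sq}h\le C\e^q|x|^{-N}.
$$

\emph{Outside $A_\e$.} Here $\vp_\e(x)=0$, hence
$$
L\vp_\e(x)=-C_{s,N}\int_{A_\e}\frac{\vp_\e(y)}{|x-y|^{N+2s}}\,dy\le0 .
$$
If $|x|>r$, then $|x-y|\le2|x|$ for $y\in A_\e$. Together with $\vp_\e\ge\vp_1\not\equiv0$, this gives $L\vp_\e(x)\le-c|x|^{-N-2s}$.

\smallskip
Insert these bounds in \eqref{eq:tested}. Since $u\ge0$ and $\int_{A_\e}|x|^{-N}dx=|S^{N-1}|/\e$, we arrive at
$$
c\int_{|x|>r}\frac{u}{|x|^{N+2s}}\,dx\le C\e^{q-1}.
$$
Letting $\e\to0$ shows that $u=0$ a.e.\ in $\{|x|>r\}$. As $r$ can be taken arbitrarily small, $u=0$ a.e.\ in $\R^N$.
\end{proof}

\section{Existence of positive solutions}\label{s:ex}

\begin{proof}[\bf Proof of Theorem \ref{th:ex}]
The equation is invariant under $u\mapsto R^{2s/(p-1)}u(R\,\cdot)$, so we may assume that $B$ is the unit ball. Given constants $c,\lambda>0$ and a measurable $v\ge0$ on $B$, set
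$$
F(v)=\g_\alpha|x|^{-2s}v+\lambda v^p\ \text{ in }B,\qquad
Tv=c+I\big(\one_BF(v)\big)\ \text{ in }\R^N .
$$
It is enough to find $c,\lambda>0$ and a function $w\ge0$ on $B\setminus\{0\}$ such that
\begin{equation}\label{eq:barrier}
F(w)\in L^1(B)\qquad\text{and}\qquad Tw\le w\ \text{ in }B\setminus\{0\}.
\end{equation}
Indeed, $T$ preserves order, so the iterates $T^n0$ increase and stay below $w$ in $B\setminus\{0\}$. By monotone convergence their limit satisfies $v=Tv\ge c$. Since $F(v)\le F(w)$, we have $F(v)\in L^1(B)$, and in particular $v\in L^p(B)$. Since $k_{2s}\in L^1+L^\infty$, also $v\in L^1+L^\infty\subset\Ls$. Constants are annihilated by $\Ds$, so \eqref{eq:inv} gives $\Ds v=F(v)$ in $\calD'(B)$. Hence $u=\lambda^{1/(p-1)}v$ is the required solution.

\medskip\noindent
\textbf{Case 1: $\alpha=m$.} Here $\g_\alpha=0$, and $I(\one_B)$ is bounded. So \eqref{eq:barrier} holds with $w=1$, $c=1/2$ and $\lambda$ small.

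\medskip\noindent
\textbf{Case 2: $0\le\alpha<m$.} The assumption on $p$ reads $p(m-\alpha)<m-\alpha+2s$. Choose $\beta\in(\alpha,m)$ with $p(m-\alpha)\le m-\beta+2s$. For $\delta\in(0,1)$ put
$$
w=\vt_\alpha-\delta\vt_\beta,\qquad\lambda=\delta(\g_\alpha-\g_\beta).
$$
By Lemma \ref{lem:powers}, $\lambda>0$. In $B\setminus\{0\}$ we have $w>0$ and $w^p\le\vt_\alpha^p\le|x|^{-2s}\vt_\beta$, whence
$$
F(w)\le f_\alpha-(\delta\g_\alpha-\lambda)|x|^{-2s}\vt_\beta=f_\alpha-\delta f_\beta .
$$
The right hand side is integrable on $B$, because $m+2s<N$. Using Lemma \ref{lem:powers} again,
$$
Tw\le c+w-I(\one_{\R^N\setminus B}f_\alpha)+\delta\,I(\one_{\R^N\setminus B}f_\beta)\quad\text{in }B\setminus\{0\}.
$$
On $B$ the first potential is bounded below by a positive constant, since $|x-y|\le2|y|$ for $x\in B$ and $y\notin B$. Take $2c$ to be this constant. The second potential is bounded on $B$: the function $f_\beta$ is bounded on $\{1\le|y|\le2\}$, while $k_{2s}(x-y)f_\beta(y)\le C|y|^{-N-(m-\beta)}$ for $|y|>2$. Therefore \eqref{eq:barrier} holds when $\delta$ is small.
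\end{proof}

\end{document}
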